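\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\la{\lambda}
\def\La{\Lambda}
\def\De{\Delta}
\def\ep{\varepsilon}
\def\om{\omega}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title[The Lawson--Osserman problem beyond slope three]
{Integral estimates on minimal cones and the Lawson--Osserman problem beyond slope three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two integral curvature estimates for minimal cones which are graphs. They imply that an entire minimal graph of any dimension and codimension is affine if its slope is at most $3+\ep_0$, where $\ep_0>0$ is an absolute constant, and that slope at most $\sqrt{15}$ suffices in dimension four. The constant $3$ of Jost, Xin and Yang is therefore not optimal.
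\end{abstract}

\maketitle

\section{Introduction}

Bernstein \cite{b} showed that a solution of the minimal surface equation on the whole plane is affine. By a theorem of Moser \cite{mo}, the same is true in every dimension for solutions with bounded gradient.

In higher codimension one considers a map $f:\R^n\to\R^m$ with minimal graph, and measures its gradient by
$$\De_f=\Big[\det\Big(\delta_{ij}+\sum_\alpha
\frac{\partial f^\alpha}{\partial x^i}\frac{\partial f^\alpha}{\partial x^j}\Big)\Big]^{\frac12}
\qquad\text{or}\qquad
\La_f=\sum_{i,\alpha}\Big(\frac{\partial f^\alpha}{\partial x^i}\Big)^2 .$$
The function $\De_f$ is called the slope. Bounded slope still forces $f$ to be affine if $n=2$ (Chern--Osserman \cite{c-o}) or $n=3$ (Barbosa \cite{ba}, Fischer-Colbrie \cite{f-c}). For $n=4$ and $m=3$, however, Lawson and Osserman \cite{l-o} found a non-flat minimal cone which is a Lipschitz graph with $\De_f\equiv9$, and Ding and Yuan \cite{d-y} found smooth entire graphs asymptotic to it. The Lawson--Osserman problem asks for the largest bound on the slope that implies flatness.

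Hildebrandt--Jost--Widman \cite{h-j-w} and Jost--Xin \cite{j-x} approached the problem through the convex geometry of the Grassmannian, the latter reaching $\sup\De_f<2$. Xin and Yang \cite{x-y} proved flatness when $\De_f<2$, provided that either $n\le4$ or $(2-\De_f)^{-1}=o(R^{4/3})$, where $R^2=|x|^2+|f|^2$. They had similar results for $\La_f<2$. Jost, Xin and Yang then obtained $\sup\De_f<3$ in \cite{j-x-y1}, and later included the endpoint.

\begin{thm}[\cite{j-x-y2}]\label{old}
An entire minimal graph with $\De_f\le3$ is an affine $n$-plane.
\end{thm}

To our knowledge this is the best constant available in arbitrary codimension, even for $n=4$. See \cite{w,d-j-x} for hypotheses on the $2$-dilation of $f$, and \cite{a-j} for the case $m=2$.

Theorem \ref{old} rests on the subharmonicity of the slope. The pointwise inequality behind it fails as soon as the slope exceeds $3$ (Remark \ref{barrier}). But the failure is caused by the off-diagonal entries of the second fundamental form, and we shall see that on a cone these entries cannot carry all of the total curvature. This is a global fact. It comes from comparing the Euclidean Hessian of $f$ with its trace.

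Section 2 fixes the notation and recalls the formula for the Laplacian of the slope. In Section 3 this Laplacian is estimated from below for slopes somewhat larger than $3$. In Section 4 we prove Poincar\'e and Hardy inequalities on the link of a cone, with constants independent of $n$ and $m$. They are used in Section 5 to bound the total curvature by its diagonal part. In Section 6 spherical harmonics give an explicit estimate in dimension four. Section 7 passes from cones to entire graphs and proves the following theorems.

\begin{thm}\label{main1}
There is a constant $\ep_0>0$, independent of $n$ and $m$, with the following property. If $f:\R^n\to\R^m$ defines an entire minimal graph and
$$\sup\De_f\le3+\ep_0\qquad\text{or}\qquad\sup\La_f\le4+\ep_0,$$
then $f$ is affine.
\end{thm}

\begin{thm}\label{main2}
Let $n\le4$ and let $m$ be arbitrary. If $f:\R^n\to\R^m$ defines an entire minimal graph and
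$$\De_f\le\sqrt{15}=3.87\ldots,$$
then $f$ is affine.
\end{thm}

Both theorems are proved for Lipschitz maps with stationary graph, a class which contains the Lawson--Osserman cone. They do not settle the Lawson--Osserman problem: we can neither prove nor disprove that $\sup\De_f<9$ implies flatness. The constant $\ep_0$ could be computed from the proof, but it is very small. The point of Theorem \ref{main1} is that the best constant stays away from $3$ as $n$ and $m$ grow, which a compactness argument based on Theorem \ref{old} does not give.

\section{Preliminaries on minimal graphs and minimal cones}

Adding zero components to $f$, we may assume $m\ge n$. Let $M$ be the graph of $f$, with metric $g_{ij}=\delta_{ij}+f_i\cdot f_j$, second fundamental form $B$ and Laplacian $\De$. Put $v=\De_f$ and $u=\La_f$. Euclidean derivatives on $\R^n$ are denoted by $D$, and all norms of tensors are Hilbert--Schmidt norms. Minimality means $g^{ij}f_{ij}=0$, and then $\De=g^{ij}\partial_i\partial_j$.

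Fix a point of $M$. For a normal vector $\nu$, let $Z\nu$ be the tangent vector for which $\nu+Z\nu$ lies in the vertical space $\R^m$. If $\pi$ is the projection to $\R^n$, then $B(e,e')$ is the normal part of the vertical vector $D^2f(\pi e,\pi e')$. Hence
\begin{equation}\label{hessf}
D^2f(\pi e,\pi e')=B(e,e')+ZB(e,e').
\end{equation}
Choose orthonormal coordinates with $f^\alpha_i=\la_i\delta_{i\alpha}$, $\la_i\ge0$, at the point, and put $\la_\alpha=0$ for $\alpha>n$. In terms of the coordinate vectors $\epsilon_1,\dots,\epsilon_{n+m}$, the \emph{singular frame} is
$$e_i=\frac{\epsilon_i+\la_i\epsilon_{n+i}}{\sqrt{1+\la_i^2}},\qquad
\nu_\alpha=\frac{\epsilon_{n+\alpha}-\la_\alpha\epsilon_\alpha}{\sqrt{1+\la_\alpha^2}}.$$
It satisfies $Z^*e_i=\la_i\nu_i$. In particular $v^2=\det(I+Z^*Z)$.

For $p>0$ put $Q_p=\De(v^p)/(pv^p)=\De\log v+p|\nabla\log v|^2$. In any orthonormal tangent frame, with $B_{ij}=B(e_i,e_j)$,
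\begin{equation}\label{Q}
Q_p=|B|^2+\sum_{i,j,k}\lan ZB_{jk},e_i\ran\lan ZB_{ik},e_j\ran
+p\sum_k\Big(\sum_i\lan ZB_{ik},e_i\ran\Big)^2 .
\end{equation}
The right side does not depend on the frame. In the singular frame it is the standard formula \cite[Proposition 2.1]{w}, \cite[Proposition 2.1]{d-j-x}. It also follows from the Hessian of $v$ computed in \cite{x-y} and the harmonicity of the Gauss map.

We group the terms of \eqref{Q} in the manner of \cite{j-x-y1}. Let $e_1,\dots,e_d$ be orthonormal tangent vectors such that $B(e,\cdot)=0$ whenever $e$ is orthogonal to all of them. Let $\{\nu_\alpha\}$ be an orthonormal normal frame with $Z^*e_i=\la_i\nu_i$ and $\la_i\ge0$ for $i\le d$. Until Section 6 this is the singular frame and $d=n$. Write
$$t_i=\la_i^2,\qquad g_i=1+t_i,\qquad g_\alpha=1\ \ (\alpha>d),\qquad h_{\alpha,ij}=\lan B_{ij},\nu_\alpha\ran .$$
Then
\begin{equation}\label{blocks}
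Q_p=\sum_{\alpha>d}\sum_{i,j}h_{\alpha,ij}^2+\sum_{i<j<k}T_{ijk}+\sum_kP_k .
\end{equation}
Here, with $c_i=h_{i,jk}$, $c_j=h_{j,ki}$, $c_k=h_{k,ij}$,
\begin{equation}\label{T}
T_{ijk}=2(c_i^2+c_j^2+c_k^2)+2(\la_i\la_jc_ic_j+\la_j\la_kc_jc_k+\la_k\la_ic_kc_i),
\end{equation}
and for fixed $k$, with $a_i=h_{i,ik}$ and $b_i=h_{k,ii}$ (so that $a_k=b_k$),
\begin{equation}\label{P}
P_k=g_ka_k^2+\sum_{i\ne k}\big((2+t_i)a_i^2+2\la_i\la_ka_ib_i+b_i^2\big)+p\Big(\sum_i\la_ia_i\Big)^2 .
\end{equation}

We call $M$ a \emph{regular cone} if $f$ is positively homogeneous of degree one and is a smooth solution away from $0$. Let $\sigma$ be the normalized round measure on $S=S^{n-1}$. On $S$ put $\rho=(1+|f|^2)^{1/2}$. Since $f(x)=Df(x)x$, we have $1\le\rho\le v$. The link $\Sigma$ of $M$ is parametrized by $x\mapsto(x,f(x))/\rho$, and its volume element is $v\rho^{-n}$ times that of $S$.

Test functions $\phi$ on $S\cong\Sigma$ are extended homogeneously of degree zero. Then $|\nabla^\Sigma\phi|=\rho|\nabla\phi|$ and $\De_\Sigma\phi=\rho^2\De\phi$ on $S$. Thus, for smooth $\phi$,
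\begin{equation}\label{stokes}
\int_Sv\rho^{2-n}\De\phi\,d\sigma=0 .
\end{equation}

\section{Laplacian estimates of the slope function}

The bound by $3-v$ contained in the first lemma is due to Jost, Xin and Yang \cite{j-x-y1}. We include a short proof.

\begin{lem}\label{triple}
Let $t_i\ge t_j\ge t_k$ and $s=\sqrt{t_i(t_j+t_k)}$. Then
$$T_{ijk}\ge(2-s)(c_i^2+c_j^2+c_k^2),\qquad
s\le\min\Big\{\sqrt{g_ig_jg_k}-1,\ \frac{t_i+t_j+t_k}2\Big\}.$$
\end{lem}

\begin{proof}
Consider the symmetric $3\times3$ matrix with diagonal entries $s$ and off-diagonal entries $\la_i\la_j,\la_j\la_k,\la_k\la_i$. Its principal minors of order two are nonnegative, and its determinant is $t_jt_k(2t_i-s)\ge0$. So it is positive semidefinite, which is the first claim. The second follows from $g_ig_jg_k\ge(1+t_i)(1+t_j+t_k)\ge(1+s)^2$ and the arithmetic-geometric mean inequality.
\end{proof}

\begin{rem}\label{barrier}
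If $\la_1=\la_2$, the other $\la_i$ vanish, and the only nonzero entries of $B$ up to symmetry are $h_{1,23}=-h_{2,13}=1$, then $Q_p=2(3-v)$ for every $p$.
\end{rem}

The forms $P_k$, in contrast, remain positive beyond $v=3$. Suppose $v\le3.1$ or $u\le4.1$, and take $p=20$. Fix $k$, let $\sum'$ denote summation over $i\ne k$, and put
$$q={\sum}'\la_ia_i,\qquad t'={\sum}'t_i,\qquad Y={\sum}'t_ia_i^2,\qquad\theta=\max\{t_k-1,0\}.$$
Since $t_k\le9$, we have $\frac{t_k}{t_k+1/2}+\frac1{20}\le1$. The Cauchy--Schwarz inequality then gives $(t_k+\frac12)a_k^2+20(\la_ka_k+q)^2\ge q^2$. Therefore
$$P_k\ge\tfrac12a_k^2+{\sum}'(b_i+\la_i\la_ka_i)^2+2{\sum}'a_i^2+q^2-\theta Y .$$
Now $Y\le t'\sum'a_i^2$, and also
$$2Y\le q^2+\Big({\sum}'|\la_ia_i|\Big)^2\le q^2+t'{\sum}'a_i^2 .$$
Treating $\theta\le2$ and $\theta\ge2$ separately, we find
$$\theta Y-q^2\le\max\{\theta/2,\ \theta-1\}\;t'\,{\sum}'a_i^2 .$$
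If $v\le3.1$, then $t'\le(3.1^2-g_k)/g_k$, so $(g_k-c)t'\le(3.1-\sqrt c)^2$ for $c=2,3$. If $u\le4.1$, then $(t_k-c)t'\le(4.1-c)^2/4$ for $c=1,2$. In both cases $\max\{\theta/2,\theta-1\}\,t'\le15/8$. Hence
$$P_k\ge\tfrac18\sum_ia_i^2+{\sum}'(b_i+\la_i\la_ka_i)^2 .$$
Finally $\la_i\la_k\le\min\{v-1,u/2\}\le2.1$ for $i\ne k$, so $b_i^2\le2(b_i+\la_i\la_ka_i)^2+9a_i^2$. It follows that $P_k\ge\frac1{80}(\sum_ia_i^2+\sum'b_i^2)$. Together with Lemma \ref{triple} and \eqref{blocks}, this proves the following estimate.

\begin{pro}\label{point}
Let $0\le\ep\le1/10$. At a point where $v\le3+\ep$ or $u\le4+\ep$,
$$Q_{20}\ge\frac1{80}\mathcal D-\ep|B|^2,\qquad\text{where}\quad
\mathcal D=\sum_{\alpha,i}h_{\alpha,ii}^2+\sum_{i\ne k}h_{i,ik}^2 .$$
\end{pro}

The quantity $\mathcal D$ controls two smooth expressions in $f$, namely
\begin{equation}\label{tauU}
\tau=\sum_if_{ii}\in\R^m,\qquad U=(U_1,\dots,U_n),\quad U_k=\sum_lf_{kl}\cdot f_l-\tau\cdot f_k .
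\end{equation}
Indeed, \eqref{hessf} reads $f^\alpha_{ij}=\sqrt{g_\alpha g_ig_j}\,h_{\alpha,ij}$ in the singular frame. By minimality,
$$\tau^\alpha=\sqrt{g_\alpha}\sum_it_ih_{\alpha,ii},\qquad
\sum_lf_{kl}\cdot f_l=\sqrt{g_k}\sum_l\la_lg_lh_{l,lk}.$$
Since $\sum t_i\le v^2-1$, at points where $v\le\beta$ we obtain
\begin{equation}\label{compare}
|\tau|^2+|U|^2\le C(\beta)\,\mathcal D,\qquad \mathcal D\le|B|^2\le|D^2f|^2 .
\end{equation}

\section{Poincar\'e and Hardy inequalities on the link}

In this section and the next, $M$ is a regular cone with $n\ge4$ and $v\le\beta$. \emph{The letter $C$ denotes positive constants depending only on $\beta$.}

The density of $M$ at the origin is $\Theta=\int_Sv\rho^{-n}d\sigma$. Clearly $\Theta\le\beta$, and $\Theta\ge1$ by the monotonicity formula. The normalized volume of $\Sigma$ is $\mu=\Theta^{-1}v\rho^{-n}\sigma$, and $\|\cdot\|$ will be the norm of $L^2(\mu)$. We have
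\begin{equation}\label{equiv}
\beta^{-1}\rho^{-n}\sigma\le\mu\le\beta\rho^{-n}\sigma,\qquad
\beta^{-1}|D\phi|\le|\nabla^\Sigma\phi|\le\beta|D\phi| .
\end{equation}
The weight $\rho^{-n}$ has no positive lower bound independent of $n$, so a direct comparison with the round sphere is not enough.

We use Brendle's logarithmic Sobolev inequality \cite[Theorem 1]{br}. It states that on a closed $d$-dimensional submanifold of Euclidean space with mean curvature vector $H$, every smooth $F>0$ with $\int F=1$ satisfies
$$\int F\log F+d+\frac d2\log(4\pi)\le\int\frac{|\nabla F|^2}F+\int F|H|^2 .$$
Apply it with $d=n-1$ to $\sqrt{2d}\,\Sigma$, for which $|H|^2=d/2$. By approximation, every Lipschitz $\phi$ with $\|\phi\|=1$ satisfies
$$\int\phi^2\log\phi^2d\mu\le\frac2d\|\nabla^\Sigma\phi\|^2
+\log\Big[\Theta\Big(\frac d{2\pi e}\Big)^{d/2}\mathrm{Vol}(S^d)\Big].$$
By Stirling's formula, $(d/2\pi e)^{d/2}\mathrm{Vol}(S^d)$ is bounded independently of $d$. Thus
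\begin{equation}\label{lsi}
\int\phi^2\log\phi^2d\mu\le\frac Cn\|D\phi\|^2+C .
\end{equation}
Such an inequality, combined with a weak Poincar\'e inequality, gives a spectral gap. This is a known device (cf.\ \cite{r-w}), which we carry out in the case at hand.

\begin{lem}\label{poincare}
Let $\phi$ be a Lipschitz map from $S$ to a Euclidean space, with $\mu$-mean $\bar\phi$. Then $n\|\phi-\bar\phi\|^2\le C\|D\phi\|^2$.
\end{lem}

\begin{proof}
Pass to components, subtract a median, and take positive and negative parts. It then suffices to prove $\|D\phi\|^2\ge n/C$ when $\phi\ge0$, $\|\phi\|=1$ and $\mu\{\phi=0\}\ge\frac12$. We may assume $\|D\phi\|^2\le n$. By \eqref{lsi} and $s\log s\ge-1$, there is $L=L(\beta)$ with $\int_{\{\phi>L\}}\phi^2d\mu\le\frac12$. So $\psi=\min\{\phi,L\}$ satisfies $\|\psi\|^2\ge\frac12$.

For $K>0$ define on $S$
$$\eta=\min\big\{1,\ (2-\sqrt n\,|f|/K)_+\big\},\qquad\text{so that}\quad|D\eta|\le\beta\sqrt n/K .$$
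Where $\eta>0$ we have $\rho^n\le e^{2K^2}$, and hence $\sigma\le\beta e^{2K^2}\mu$. Where $\eta<1$ we have $\rho^n\ge K^2/2$, and hence $\mu\{\eta<1\}\le2\beta/K^2$.

The function $\eta\psi$ vanishes on a set of $\sigma$-measure at least $1/(2\beta)$. Consequently $(\int\eta\psi\,d\sigma)^2\le(1-\frac1{2\beta})\int(\eta\psi)^2d\sigma$. The first nonzero eigenvalue of $S$ is $n-1$, so
\begin{align*}
\frac12\le\|\psi\|^2&\le\beta\int(\eta\psi)^2d\sigma+\frac{2\beta L^2}{K^2}
\le\frac{2\beta^2}{n-1}\int|D(\eta\psi)|^2d\sigma+\frac{2\beta L^2}{K^2}\\
&\le\frac{Ce^{2K^2}}n\|D\phi\|^2+\frac{CL^2}{K^2}.
\end{align*}
Choose $K=K(\beta)$ so that the last term is at most $\frac14$.
\end{proof}

\begin{lem}\label{hardy}
Every Lipschitz function $\phi$ on $S$ satisfies
$$n^2\|\phi f\|^2\le Cn\|\phi\|^2+C\|D\phi\|^2 .$$
\end{lem}

\begin{proof}
Let $y=f/\rho$ be the vertical part of the position vector of $\Sigma$, and $d=n-1$. Then $\De_\Sigma y=-d\,y$ and $|\nabla^\Sigma y|^2\le\sum t_i/g_i\le\beta^2$. Also, the derivative of $y$ along a unit vector has length at most one. Integration by parts gives
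$$d\|\phi y\|^2\le\beta^2\|\phi\|^2+2\|\phi y\|\,\|\nabla^\Sigma\phi\|
\le\beta^2\|\phi\|^2+\frac d2\|\phi y\|^2+\frac2d\|\nabla^\Sigma\phi\|^2 .$$
Now use $|f|\le\beta|y|$ and \eqref{equiv}.
\end{proof}

\section{Curvature estimates in arbitrary dimension}

The auxiliary function in this section is the distance of $Df$ from its mean:
$$\chi=|Df-A|,\qquad A=\int_SDf\,d\mu .$$
We have $\chi\le2\beta$ and $|D\chi|\le|D^2f|$. Lemma \ref{poincare} gives $n\|\chi\|^2\le C\|D^2f\|^2$. Then Lemma \ref{hardy} gives
\begin{equation}\label{chif}
n\|\chi f\|\le C\|D^2f\| .
\end{equation}

Differentiating the minimal surface system, we get $\De f_k=-(\partial_kg^{ij})f_{ij}$. Since $|\partial_k(g^{-1})|\le|\partial_kg|\le2\beta|Df_k|$, it follows that
$$\tfrac12\De\chi^2\ge\beta^{-2}|D^2f|^2-2\beta\chi|D^2f|^2 .$$
Hence \eqref{stokes} yields
\begin{equation}\label{far}
\|D^2f\|^2\le C\int_S\chi|D^2f|^2d\mu .
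\end{equation}

To estimate the right side we use the vector field $U$ of \eqref{tauU}. The third derivatives cancel in its Euclidean divergence, and homogeneity gives $D^2f(x,\cdot)=0$ and $Df(x)x=f$. Therefore
$$\operatorname{div}U=|D^2f|^2-|\tau|^2,\qquad x\cdot U=-f\cdot\tau .$$
The field $\chi\,(|x|^2+|f|^2)^{1-n/2}\,U$ is locally Lipschitz on $\R^n\setminus\{0\}$ and homogeneous of degree $1-n$. Its flux is the same through all spheres centered at $0$, so its divergence has integral zero over $S$. This means
\begin{multline*}
\int_S\chi|D^2f|^2\rho^{2-n}d\sigma\\
=\int_S\Big[\chi|\tau|^2-U\cdot D\chi+\frac{n-2}{\rho^2}\,\chi f\cdot\Big(\sum_kU_kf_k-\tau\Big)\Big]\rho^{2-n}d\sigma .
\end{multline*}
By \eqref{equiv}, the measures $\rho^{2-n}\sigma$ and $\mu$ are comparable up to a factor $C$. By \eqref{compare}, $|\tau|\le C|D^2f|$. Using \eqref{chif} for the last term, we find
$$\int_S\chi|D^2f|^2d\mu\le C\big(\|\tau\|+\|U\|\big)\|D^2f\| .$$
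Comparison with \eqref{far} gives the main estimate. It holds for every $\beta$.

\begin{pro}\label{total}
On a regular cone with $n\ge4$ and $v\le\beta$,
$$\int_S|D^2f|^2d\mu\le C(\beta)\int_S\big(|\tau|^2+|U|^2\big)d\mu ,$$
where $C(\beta)$ is independent of $n$ and $m$.
\end{pro}

\section{Curvature estimates in dimension four}

Now let $M$ be a regular cone with $n=4$. Along $S=S^3$, the tensor $D^2f$ is the spherical Hessian of $f$ plus $f$ times the round metric. Expand $f|_S=\sum_lf_{(l)}$ in spherical harmonics, with eigenvalues $\vartheta_l=l(l+2)$. Bochner's formula gives
\begin{align*}
\int_S|D^2f|^2d\sigma&=\sum_l(\vartheta_l-1)(\vartheta_l-3)\int_S|f_{(l)}|^2d\sigma,\\
\int_S|\tau|^2d\sigma&=\sum_l(\vartheta_l-3)^2\int_S|f_{(l)}|^2d\sigma .
\end{align*}
As $\vartheta_0=0$, $\vartheta_1=3$ and $\vartheta_l\ge8$ for $l\ge2$, we obtain
\begin{equation}\label{cordes}
\int_S\Big(|D^2f|^2-\frac75|\tau|^2\Big)d\sigma\le0 .
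\end{equation}
The use of such inequalities for elliptic equations goes back to Cordes \cite{co}. We shall add a multiple of this integrand to $Q_1$. \emph{For the rest of the section assume $v^2\le15$.}

Fix $x\in S$ and put $e_0=(x,f(x))/\rho$, so that $B(e_0,\cdot)=0$. A singular value decomposition of $Z^*$ restricted to $e_0^\perp$ gives frames $e_1,e_2,e_3$ and $\{\nu_\alpha\}$ for which \eqref{blocks} holds with $d=3$. From now on $\la_i,t_i,g_i$ refer to these frames. Arrange $g_1\ge g_2\ge g_3$ and put $\om=g_1g_2g_3$.

Define covectors $\xi_0,\dots,\xi_3$ on $\R^4$ by $\xi_i(\pi e)=\lan e_i,e\ran$ for tangent vectors $e$. Their Euclidean inner products are $\delta_{ij}+\lan Z^*e_i,Z^*e_j\ran$, as one checks by bilinearity from the singular frame. Thus $\xi_1,\xi_2,\xi_3$ are orthogonal, with $|\xi_i|^2=g_i$. They annihilate $x$, whereas $\xi_0(x)=\rho$. Hence
\begin{equation}\label{omega}
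v^2=|\xi_0\wedge\dots\wedge\xi_3|^2=\rho^2\om .
\end{equation}
In particular $\om\le15$. For $\nu=\sum y_\alpha\nu_\alpha$ we claim that
\begin{equation}\label{norms}
\sum g_\alpha y_\alpha^2\le|\nu+Z\nu|^2\le\rho^2\sum g_\alpha y_\alpha^2 .
\end{equation}
The middle form exceeds the left one by $\lan Z\nu,e_0\ran^2$. Its eigenvalues relative to the left one are therefore at least $1$, and their product is $v^2/\om=\rho^2$. This proves \eqref{norms}.

Put $H_{ij}=B_{ij}+ZB_{ij}$. By \eqref{hessf}, $|D^2f|^2=\sum g_ig_j|H_{ij}|^2$ and $\tau=\sum g_iH_{ii}$. Since $\sum H_{ii}=0$, we have $\tau=\sum(1-s/g_i)g_iH_{ii}$ for every $s$. The Cauchy--Schwarz inequality with the best $s$ gives
\begin{equation}\label{delta}
|\tau|^2\le\delta\sum g_i^2|H_{ii}|^2,\qquad\delta=3-\frac{(\sum g_i^{-1})^2}{\sum g_i^{-2}} .
\end{equation}

\begin{lem}\label{ldelta}
We have $\delta\le1$. If $g_2\le5/3$, then $\delta\le20/23$.
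\end{lem}

\begin{proof}
Let $a=g_3/g_1$ and $b=g_3/g_2$. Then $a\le b\le1$ and $ab\ge1/15$. The inequality $\delta\le1$ is equivalent to $|1-a-b|\le2\sqrt{ab}$. This holds because $a+b-1\le a\le\sqrt{ab}$ and $1-a-b\le1-2\sqrt{ab}\le2\sqrt{ab}$.

The inequality $\delta\le20/23$ is equivalent to
$$23a(1+b)-13a^2\ge3+(1-b)(10-13b).$$
Here $b\ge3/5$. The left side increases with $a$ for $a\le b$. At $a=1/(15b)$ it equals
$$\frac{677}{225}+\frac{1-b}b\Big(\frac{23}{15}-\frac{13}{225}\Big(1+\frac1b\Big)\Big)\ge3+\frac{4(1-b)}{3b}.$$
It remains to note that $b(10-13b)\le\frac{33}{25}<\frac43$ for $b\ge3/5$.
\end{proof}

Put $\kappa=\frac14$ if $g_2\le\frac53$, and $\kappa=\frac25$ otherwise. By \eqref{delta} and Lemma \ref{ldelta}, $\sum g_i^2|H_{ii}|^2-\frac75|\tau|^2\ge-\kappa|\tau|^2$. Define
$$\Phi=Q_1+\frac7{16\om}\Big(|D^2f|^2-\frac75|\tau|^2\Big),\qquad\ell_\alpha=\sum_ig_ih_{\alpha,ii}.$$
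From \eqref{norms} and $\rho^2\le15/\om$ we get
\begin{equation}\label{Phi}
\Phi\ge Q_1+\frac7{16\om}\sum_\alpha\sum_{i\ne j}g_\alpha g_ig_jh_{\alpha,ij}^2
-\frac{105\kappa}{16\om^2}\sum_\alpha g_\alpha\ell_\alpha^2 .
\end{equation}
By \eqref{blocks}, the right side is at least the sum of the forms
\begin{align}
&T_{123}+\tfrac78(c_1^2+c_2^2+c_3^2),\label{I}\\
&\widehat P_k-\frac{105\kappa}{16}\cdot\frac{g_k\ell_k^2}{\om^2}\qquad(k=1,2,3),\label{II}\\
&\sum_{i,j}h_{\alpha,ij}^2-\frac{105\kappa}{16}\cdot\frac{\ell_\alpha^2}{\om^2}\qquad(\alpha>3).\label{III}
\end{align}
Here $\{i,j,k\}=\{1,2,3\}$ in \eqref{II}, and $\widehat P_k=P_k+\frac78(\frac{g_i}{g_j}a_i^2+\frac{g_j}{g_i}a_j^2)$ with $p=1$. We show that all these forms are positive definite. For \eqref{I} this follows from Lemma \ref{triple}, since $3+\frac78>\sqrt{15}$.

For \eqref{II}, use minimality to write $b_i=-\frac12b_k-z$ and $b_j=-\frac12b_k+z$. Put
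$$E_i=1+g_i+\frac{7g_i}{8g_j},\quad E_j=1+g_j+\frac{7g_j}{8g_i},\quad
\gamma_k=\frac{t_i}{E_i}+\frac{t_j}{E_j},\quad L_k=g_k(2-t_k\gamma_k).$$
Expanding \eqref{P}, we find
\begin{equation}\label{Phat}
\begin{aligned}
\widehat P_k={}&\big(\tfrac32+\tfrac74t_k\big)b_k^2+\big(\la_ia_i+\la_ja_j+\tfrac12\la_kb_k\big)^2\\
&+2z^2+E_ia_i^2+E_ja_j^2-2\la_kz(\la_ia_i-\la_ja_j)\\
\ge{}&\tfrac32g_kb_k^2+g_k^{-1}L_kz^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{lL}
We have $L_1\ge8/5$ and $L_2,L_3\ge2$. If $g_2\ge5/3$, then also $L_2\ge g_2(2.84-0.84g_2)$.
\end{lem}

\begin{proof}
Both $g_jE_i$ and $g_iE_j$ are at least $g_ig_j+\frac78(g_i+g_j)+\frac18$. Hence
$$\gamma_k\le\frac{2g_ig_j-(g_i+g_j)}{g_ig_j+\frac78(g_i+g_j)+\frac18}\le\Gamma(\sqrt{g_ig_j}),
\qquad\Gamma(r)=\frac{16r(r-1)}{8r^2+14r+1}.$$
The function $\Gamma$ increases for $r\ge1$. So $\gamma_k\le\Gamma(r)$ with $r=\sqrt{15/g_k}$. The last claim follows from $\Gamma(3)=96/115<0.84$. Moreover,
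$$L_k=2+t_k(2-g_k\gamma_k)\ge2+\frac{2t_k(2r-3)(4r^2+13r-40)}{r(8r^2+14r+1)} .$$
The fraction is nonnegative for $r\le3/2$ and for $r\ge1.95$. If $k=2,3$, then $g_k\le\sqrt{15}$, so $r>1.95$ and $L_k\ge2$.

If $r=\frac32+s$ with $s\ge0$, then
$$t_k\le\tfrac{17}3,\quad(2r-3)(40-13r-4r^2)\le s(23-50s),\quad r(8r^2+14r+1)\ge60+97s .$$
Thus $L_k\ge8/5$ follows from $85s(23-50s)\le3(60+97s)$. This is the inequality $4250s^2-1664s+180\ge0$, which holds because the discriminant is negative.
\end{proof}

We have $\ell_k=\frac12(2g_k-g_i-g_j)b_k+(g_j-g_i)z$. By \eqref{Phat} and the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
\frac{g_k\ell_k^2}{\om^2}\le J_k\widehat P_k,\qquad
J_k=\frac{(2g_k-g_i-g_j)^2}{6\om^2}+\frac1{L_k}\Big(\frac1{g_i}-\frac1{g_j}\Big)^2 .
\end{equation}
In the same way, for $\alpha>3$,
\begin{equation}\label{J0}
\frac{\ell_\alpha^2}{\om^2}\le J_0\sum_ih_{\alpha,ii}^2,\qquad
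J_0=\frac{(2g_3-g_1-g_2)^2}{6\om^2}+\frac{(g_1-g_2)^2}{2\om^2}.
\end{equation}

\begin{lem}\label{lJ}
For $k=0,1,2,3$ we have $J_k\le0.6$. If $g_2\ge5/3$, then $J_k\le0.38$.
\end{lem}

\begin{proof}
Put $g=g_2$ and $y=1/g\in[\frac14,1]$.

For $k=1$ we have $0\le(2g_1-g_2-g_3)/(2\om)\le(g_1-1)/\om\le y-\frac1{15}$. So
$$J_1\le\tfrac23\big(y-\tfrac1{15}\big)^2+\tfrac58(1-y)^2 .$$
The right side is convex. At $y=\frac14,\frac35,1$ it is less than $0.375$, $0.29$, $0.581$ respectively.

For $k=0,3$ use $0\le g_1+g_2-2g_3\le g_1g_2-1$ and $0\le g_2^{-1}-g_1^{-1}\le\frac{14}{15}y$. They give
$$J_0,\,J_3\le\big(\tfrac{14}{15}\big)^2\big(\tfrac16+\tfrac12y^2\big).$$
This is less than $0.581$, and less than $0.31$ if $y\le\frac35$.

For $k=2$ use $|2g_2-g_1-g_3|\le g_1-g_3$ and $0\le g_3^{-1}-g_1^{-1}\le1-g/15$. They give
$$J_2\le\Big(1-\frac g{15}\Big)^2\Big(\frac1{6g^2}+\frac1{L_2}\Big).$$
Since $L_2\ge2$, this is less than $0.581$, and less than $0.379$ if $g\ge\frac73$. For $\frac53\le g\le\frac73$, Lemma \ref{lL} gives
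$$J_2\le\frac16\Big(\frac1g-\frac1{15}\Big)^2+\frac{(1-g/15)^2}{g(2.84-0.84g)} .$$
The last term is a constant plus positive multiples of $1/g$ and $1/(2.84-0.84g)$. So the right side is convex on this interval. At the two endpoints it is less than $0.377$ and $0.37$.
\end{proof}

Since $\frac{105}{64}\cdot0.6<1$ and $\frac{21}8\cdot0.38<1$, we always have $\frac{105\kappa}{16}J_k<1$. The form $\widehat P_k$ is positive definite by \eqref{Phat} and Lemma \ref{lL}. Hence \eqref{II} and \eqref{III} are positive definite, by \eqref{J} and \eqref{J0}. Every entry of $B$ occurs in one of \eqref{I}--\eqref{III}, so $\Phi>0$ unless $B=0$. Finally $\om Q_1=\rho^{-2}v\De v$ by \eqref{omega}. We have proved the following.

\begin{pro}\label{four}
On a regular cone with $n=4$ and $v\le\sqrt{15}$, the inequality
$$\frac{v\,\De v}{\rho^2}+\frac7{16}\Big(|D^2f|^2-\frac75|\tau|^2\Big)\ge0$$
holds on $S^3$, with equality only at points where $B=0$.
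\end{pro}

\section{Bernstein type theorems and related results}

We begin with cones.

\begin{thm}\label{cones}
There is an absolute constant $\ep_0>0$ such that a regular cone of dimension $n\ge4$ is a plane in each of the following cases:
\begin{enumerate}
\item $\sup v\le3+\ep_0$ or $\sup u\le4+\ep_0$;
\item $n=4$ and $v\le\sqrt{15}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $\ep_0\le1/10$. Since $v\le e^{u/2}$, we may use $\beta=8$ under either hypothesis. Then $1\le v^{20}\rho^2\le8^{22}$. Apply \eqref{stokes} to $v^{20}$, and use Proposition \ref{point}, \eqref{compare} and Proposition \ref{total}. With absolute constants $c,c'>0$ we obtain
\begin{align*}
0=\int_Sv^{20}\rho^2Q_{20}\,d\mu&\ge c\big(\|\tau\|^2+\|U\|^2\big)-8^{22}\ep_0\|D^2f\|^2\\
&\ge(c'-8^{22}\ep_0)\|D^2f\|^2 .
\end{align*}
If $\ep_0<8^{-22}c'$, then $D^2f=0$.

(2) By \eqref{stokes} and \eqref{cordes}, the expression in Proposition \ref{four} has nonpositive integral over $S^3$. It therefore vanishes identically, and $B=0$.
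\end{proof}

Regular cones of dimension $2$ or $3$ are planes whatever their slope. In dimension $2$ this is because $B$ is trace free and annihilates the radial direction. In dimension $3$ it is the theorem of Barbosa \cite{ba} and Fischer-Colbrie \cite{f-c}.

The passage to entire graphs is the usual blow-down and dimension reduction, as in \cite{f-c,w,j-x-y2}. We give it to show that our hypotheses are preserved. It uses the monotonicity formula, and Allard's compactness and regularity theorems for stationary integral varifolds \cite{al,si}.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Fix one of the three bounds in these theorems. Let $\mathcal G_k$ be the set of Lipschitz maps $\R^k\to\R^m$ which satisfy this bound almost everywhere and whose graph, with multiplicity one, is stationary. These maps are uniformly Lipschitz.

The set $\mathcal G_k$ is closed under locally uniform convergence, and the graphs then converge as varifolds. Indeed, any subsequential varifold limit is stationary, integral and supported on the limit graph. Its projection to $\R^k$ has multiplicity one, because this is true along the sequence. So it is the limit graph with multiplicity one. A bound on $\De_f$ passes to the limit because the area measures converge. A bound on $\La_f$ does so by convexity.

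We show by induction on $k\le n$ that each $f\in\mathcal G_k$ is affine. This is clear for $k=1$. Let $k\ge2$, and let $f_\infty\in\mathcal G_k$ be a limit of $f(r_jx)/r_j$ with $r_j\to\infty$. By the monotonicity formula its graph is a cone.

Let $X_0=(x_0,f_\infty(x_0))$ with $x_0\ne0$. A tangent cone at $X_0$ is the graph of some $\tilde f\in\mathcal G_k$, and it is invariant under translation along $X_0$. Put $W=(\R x_0\oplus\R^m)\cap X_0^\perp\cong\R^m$. The section of this tangent cone by $X_0^\perp$ is stationary. It is the graph of the map obtained by restricting $\tilde f$ to $x_0^\perp\subset\R^k$ and projecting its values orthogonally to $W$. Neither operation increases singular values, so this map lies in $\mathcal G_{k-1}$ and is affine.

Thus the tangent cone is a plane of multiplicity one. By Allard's theorem $f_\infty$ is smooth near $x_0$. Its graph is therefore a regular cone, and it is a plane by Theorem \ref{cones} or by the cases $k=2,3$ above. Hence the graph of $f$ has density one at infinity. The monotonicity formula now shows that it is a plane.
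\end{proof}

Every tangent cone of a Lipschitz stationary graph satisfying one of our bounds is the graph of a map in $\mathcal G_n$, and so is a plane of multiplicity one. Allard's theorem then gives a local statement.

\begin{thm}
Let $\Omega\subset\R^n$ be open, and let $f:\Omega\to\R^m$ be a locally Lipschitz map whose graph is stationary in $\Omega\times\R^m$. Suppose that $\De_f\le3+\ep_0$ almost everywhere, or that $\La_f\le4+\ep_0$ almost everywhere, or that $n=4$ and $\De_f\le\sqrt{15}$ almost everywhere. Then $f$ is smooth.
\end{thm}

\begin{rem}
The components of the Lawson--Osserman map are spherical harmonics of degree two, so equality holds in \eqref{cordes} for that cone. The constant $7/5$ therefore cannot be lowered. The restriction to $\sqrt{15}$ in place of $9$ enters only through the pointwise estimate of Proposition \ref{four}.
\end{rem}

\end{document}
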